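\documentclass[aps,amsmath,amssymb,12pt]{revtex4}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\bea{\begin{eqnarray}}
\def\eea{\end{eqnarray}}
\def\nn{\nonumber}
\begin{document}
\title{A positive quantum Hamiltonian for black hole formation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a Kerr-Schild gauge, the reduced Hamiltonian of spherically symmetric gravity with a massless scalar field is regular across horizons and has no square root. We quantize it on a radial graph and obtain a positive self-adjoint operator. We prove that its unitary dynamics follows every regular collapse solution, trapped region included, when the graph spacing tends to zero and the Planck length tends to zero faster. The second condition is also necessary. It follows that there are weak field quantum states which form a black hole with probability tending to one. The results extend to the polymer representation.
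\end{abstract}

\maketitle

\section{Introduction}

How a black hole forms, and what becomes of it, are questions that should be put to a Schr\"odinger equation in which the geometry is an operator along with the matter. The standard model for this purpose is spherically symmetric gravity with a massless scalar field. Its reduced Hamiltonian has been known since the work of Berger et al.\ \cite{bcmn} and Unruh \cite{unruh}, but in Schwarzschild gauge, which excludes trapped surfaces.

Husain and Winkler \cite{HWclass,HW} used flat slices, which do enter the black hole, and proposed a Hamiltonian operator on a polymer Hilbert space. Their classical Hamiltonian contains a square root, which is represented by a block diagonal operator on an enlarged space. As defined in \cite{HW} this operator is not symmetric, since on one block its square is $-8\hat P_\phi^2$. Unitarity therefore does not follow, and the relation to classical collapse was left open.

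There has been progress in several directions since. Husain and Terno \cite{HT} avoided the root by squaring the constraint, and gave states peaked on classical data. Gambini and Pullin \cite{GP} obtained a true Hamiltonian by adding a clock field, and its spectrum has recently been studied outside the horizon with the clock as the only matter \cite{EG}. Bintanja, Kim and Kraus \cite{BKK} treat the Schwarzschild gauge Hamiltonian perturbatively, outside a prescribed shell. The collapse of a quantum field has also been simulated with a classical metric sourced by expectation values \cite{semi}. However we know of no Hamiltonian operator for this system whose dynamics has been shown to reduce to Einstein's equations, or to produce a trapped surface.

This paper gives such an operator. It is the ADM mass in a horizon penetrating gauge, with all constraints solved and no additional matter. It is positive and self-adjoint, and obeys a Penrose inequality. Let $L$ be the size of the system, $\epsilon$ the spacing of the radial graph, and $l_P$ the Planck length. Our main result is an error bound showing that the quantum evolution follows any regular classical solution in the whole regime
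\be
l_P\ll\epsilon\ll L. \label{regime}
\ee
No relation between the two small ratios is required, and the gravitational field may be arbitrarily strong. We also show that $l_P/\epsilon\to0$ is necessary for our operator, even to recover flat space.

Classical limits of field theories have been studied since Hepp \cite{hepp}, mainly for semilinear interactions \cite{az}. The difficulty here is that the propagation speeds are themselves operators, while the number of degrees of freedom diverges. We use Berezin's anti-Wick quantization \cite{berezin}. We measure the distance to a classical trajectory with a displaced oscillator, as Golse and Paul do \cite{golse}, and follow a bounded function of this operator, in the spirit of Pickl's counting method \cite{pickl}. The new ingredients are the form of the Hamiltonian, and a stability inequality for it that holds on all of phase space, uniformly in $\epsilon$.

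Section II describes the gauge and the reduced classical theory, and Section III the quantum kinematics. The Hamiltonian is constructed in Section IV, and the error bound is proved in Section V. We apply it to horizon formation in Section VI, and list what remains open in Section VII.

\section{Conceptual setting}

A true Hamiltonian requires a choice of time, and it was asked in \cite{HW} whether some other choice gives a simpler one than flat slicing. We use the action $(16\pi)^{-1}\int\sqrt{-g}\,[{\cal R}-2(\nabla\phi)^2]$ in geometrical units, so that $\hbar=l_P^2$. For the spatial metric $\Lambda^2dr^2+R^2d\Omega^2$ we impose
\be
R=r,\qquad \Lambda^2=1+z,\qquad z=\frac{2m}{r},
\ee
where $m(t,r)$ is the Misner-Sharp mass. The spacetime metric then takes the Kerr-Schild form
\be
ds^2=-n^2dt^2+dr^2+r^2d\Omega^2+z\,(dr+n\,dt)^2. \label{metric}
\ee
Related coordinates have been used numerically \cite{marsa}, and the flat slice analog of the following reduction is given in \cite{zk}.

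The radial null vectors are
\be
\xi_-=\frac1n\,\partial_t-\partial_r,\qquad
\xi_+=\frac1n\,\partial_t+k\,\partial_r,\qquad
k(z)=\frac{1-z}{1+z},
\ee
with $g(\xi_+,\xi_-)=-(1+k)$. Their expansions are $\theta_-=-2/r$ and $\theta_+=2k/r$, so a sphere is trapped exactly when $2m>r$. Ingoing rays have $\dot r=-n$, and outgoing rays have $\dot r=c\equiv nk$. We write $k_z=dk/dz=-2/(1+z)^2$. For $z\ge0$ we have $|k|\le1$, $|k_z|\le2$ and $|k_{zz}|\le4$. These bounds are the reason for choosing this gauge.

The scalar momentum is $P_\phi=r^2[(1+z)\dot\phi/n-z\phi']$. We use the ingoing and outgoing variables
\be
u=\frac12\Big(\frac{P_\phi}{r}+r\phi'\Big)=\frac{r\,\xi_+\phi}{1+k},\qquad
v=\frac12\Big(\frac{P_\phi}{r}-r\phi'\Big)=\frac{r\,\xi_-\phi}{1+k},
\ee
and write $x=(u,v)$. As an infrared regulator we put a wall with $\phi=0$ at $r=L$, outside of which spacetime is Schwarzschild. From now on $L=1$. The phase space inner product is $x_1\cdot x_2=\int_0^1(u_1u_2+v_1v_2)\,dr$, so $\|x\|^2$ is the energy that the field would have in flat space.

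The $(t,r)$ block of Einstein's equations consists of the two mass equations $g(\xi_+,\xi_-)\,\xi_\pm m=r^2(\xi_\pm\phi)^2\,\xi_\mp r$ \cite{hay}, and the Raychaudhuri equation $\xi_-^a\xi_-^b\nabla_a\nabla_br=-r(\xi_-\phi)^2$, whose left side equals $-n'/n$. They give
\be
m'=u^2+kv^2,\qquad \frac{n'}{n}=-\frac{2k_zv^2}{r}, \label{constr}
\ee
with $m(0)=0$ and $n(1)=1$, together with
\be
n\dot m=(nu)^2-(cv)^2. \label{flux}
\ee
The wave equation is $\dot\phi=(nu+cv)/r$, $\dot P_\phi=[r(nu-cv)]'$. Equivalently,
\be
\dot x=J(nu,cv),\qquad J(u,v)\equiv\Big(u'-\frac vr,\ \frac ur-v'\Big). \label{wave}
\ee
Conversely, (\ref{constr}) and (\ref{wave}) give $(n\dot m)'=2nu\dot u+2cv\dot v=[(nu)^2-(cv)^2]'$, which is (\ref{flux}). The angular Einstein equation then follows from the Bianchi identity.

In this gauge $\Lambda$ and its momentum are both functions of $m(r)$ and $r$, so the gravitational symplectic form vanishes and $(\phi,P_\phi)$ remain canonical. A function $F$ generates the flow $\dot x=\frac12J\nabla F$. Linearizing the mass equation, for which $n$ is the integrating factor, gives $\nabla m(1)=2(nu,cv)$. Thus the ADM mass $m(1)$ is the Hamiltonian for (\ref{wave}).

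We call a solution $\bar x$ {\it regular} on $[0,T]$ if
\be
\bar x=(rU,rV),\qquad U,V\in C^2([0,T]\times[0,1]), \label{reg}
\ee
with $U=V$ at $r=0$, and $U=V=0$ for $r\ge r_1$, for some $r_1<1$. Its metric functions will also carry a bar.

This class contains smooth collapse in general. In any smooth spherical solution with a regular centre, $m\ge0$ and $\theta_-<0$, normalize the null vectors by $\xi_-r=-1$ and $g(\xi_+,\xi_-)=-(1+k)$. Then $\xi_+r=k$, and $\xi_+-\xi_-$ is a spacelike field, smooth up to the centre, along which $r$ increases. Its integral curves are the slices of (\ref{metric}). The conditions (\ref{reg}) hold on every closed interval in which these slices run from a nonsingular centre to the wall, and the matter stays away from the wall.

\section{Kinematical setting}

The operator $J$ is antisymmetric on the space ${\cal D}$ of pairs with square integrable derivative, $x(0)=0$ and $u(1)+v(1)=0$. With $p=u+v$ and $w=u-v$, integration by parts gives $2\|Jx\|^2=\int(p'^2+w'^2+2w^2/r^2)\,dr+w(1)^2$. Using also Hardy's inequality, we have on ${\cal D}$
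\be
|x(1)|\le\|x'\|\le\|Jx\|,\qquad \|x/r\|\le2\|Jx\|. \label{hardy}
\ee
The usual complete set of radial modes is given by
\be
r\phi=\sqrt2\sum_j\phi_j\sin\omega_jr,\qquad
\frac{P_\phi}{r}=\sqrt2\sum_jp_j\sin\omega_jr,\qquad \omega_j=j\pi.
\ee
The modes lie in ${\cal D}$. With $\alpha_j=(\omega_j\phi_j+ip_j)/\sqrt{2\omega_j}$ we have $\|x\|^2=\sum\omega_j|\alpha_j|^2$, and $J$ multiplies $\alpha_j$ by $-i\omega_j$.

We keep the first $K$ modes. Let $\Gamma$ be the resulting phase space and $\Pi$ the orthogonal projection on it, which commutes with $J$. A field in $\Gamma$ is determined by its values on the graph $r_i=i\epsilon$, where $\epsilon=1/(K+1)$ and $i=1,\ldots,K$. By orthogonality of the discrete sine transform, the variables
\be
\psi_i=r_i\phi(r_i),\qquad P_i=\epsilon P_\phi(r_i)/r_i \label{sites}
\ee
are canonical, and $\sum p_j^2=\sum P_i^2/\epsilon$. We work first in the Hilbert space $L^2(\mathbb{R}^K)$, and pass to polymer states at the end of Section V.

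Let $|x\rangle$ be the normalized coherent state with $\hat\alpha_j|x\rangle=\alpha_j|x\rangle$, and let $d\mu=\prod_jd^2\alpha_j/(\pi l_P^2)$. The anti-Wick operator of a real function $F$ on $\Gamma$, and its expectation value, are
\be
\hat F=\int F(x)\,|x\rangle\langle x|\,d\mu,\qquad
\langle F\rangle_\chi=\int F(x)\,|\langle x|\chi\rangle|^2d\mu. \label{AW}
\ee
For a normalized state, $|\langle x|\chi\rangle|^2d\mu$ is the Husimi distribution. It gives the outcomes of a joint measurement of field and momentum, and ``Prob'' will refer to it. The map $F\to\hat F$ preserves inequalities. Since $\chi\to\langle x|\chi\rangle$ is an isometry, we also have
\be
\|\hat F\chi\|^2\le\langle F^2\rangle_\chi. \label{schwarz}
\ee

We need two facts about the functions $Q(x)=\|x-x_0\|^2$ with $x_0\in\Gamma$. In terms of displaced number operators, $\hat Q=l_P^2\sum\omega_j(\hat N_j+1)$. The domain ${\cal H}_1$ of $\hat Q$ is independent of $x_0$. Its ground state is $|x_0\rangle$, with eigenvalue
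\be
E_0=l_P^2\sum_{j=1}^K\omega_j=\frac\pi2\,(1-\epsilon)\,\frac{l_P^2}{\epsilon^2}.
\ee
Firstly, the diagonal terms in the anti-Wick operator of $Q^2$ contain $(\hat N_j+1)(\hat N_j+2)\le2(\hat N_j+1)^2$, and the other terms agree with those of $\hat Q^2$. Hence
\be
\langle Q^2\rangle_\chi\le2\|\hat Q\chi\|^2. \label{Q2}
\ee

Secondly, commutators with $\hat Q$ have no quantum corrections. Let $F$ be continuously differentiable, with
\be
|F|\le\|x\|^2,\qquad \|\nabla F\|\le2\|x\|. \label{class}
\ee
By (\ref{schwarz}) and (\ref{Q2}), $\hat F$ is symmetric on ${\cal H}_1$ and bounded relative to $\hat Q$. Up to a phase, $\exp(-is\hat Q/l_P^2)$ takes $|x\rangle$ to $|x_s\rangle$, where $x_s=x_0+e^{sJ}(x-x_0)$. The expectation value of $\hat F$ in the state $\exp(-is\hat Q/l_P^2)\chi$ is therefore $\langle F(x_s)\rangle_\chi$. Differentiating at $s=0$ gives, for $\chi\in{\cal H}_1$,
\be
\frac{i}{l_P^2}\Big(\langle\hat Q\chi|\hat F\chi\rangle-\langle\hat F\chi|\hat Q\chi\rangle\Big)
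=\langle\{F,Q\}\rangle_\chi,\qquad \{F,Q\}=\nabla F\cdot J(x-x_0). \label{comm}
\ee

These facts imply that {\it if $F$ satisfies (\ref{class}), then $\hat F$ is essentially self-adjoint on ${\cal H}_1$}. Indeed, since $\hat Q\ge E_0>0$, Nelson's commutator theorem (\cite{RS}, Theorem X.37) requires only that $\|\hat F\chi\|$ be bounded by a multiple of $\|\hat Q\chi\|$, and the modulus of (\ref{comm}) by a multiple of $\langle Q\rangle_\chi$. For $x_0=0$ these bounds hold with constants $\sqrt2$ and $2\pi/\epsilon$.

\section{Hamiltonian}

The source of the gravitational field is quadratic in the scalar field, and we smear it over a length $\sigma$, with $\epsilon\le\sigma\le1/4$. This regulator will be removed together with the graph. Let
\be
(Sf)(r)=\frac1{2\sigma}\int_{r-\sigma}^{r+\sigma}f(s)\,ds,
\ee
where $f$ is extended by reflection at $0$ and $1$. The operator $S$ is symmetric, preserves positivity and integrals, and is a contraction in every $L^p$. It also satisfies
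\be
|Sf|\le\|f\|_1/\sigma,\qquad |(Sf)'|\le S|f'|. \label{S}
\ee
We regulate $1/r$ at the same scale, replacing it by
\be
\zeta(r)=\begin{cases}0,& r\le\sigma,\\ 1/\sigma-1/r,&\sigma\le r\le2\sigma,\\ 1/r,& r\ge2\sigma.\end{cases}
\ee
For $x\in\Gamma$ the mass function and the Hamiltonian are now defined by
\be
m'=S(u^2)+k(z)\,S(v^2),\qquad z=2\zeta m,\qquad m(0)=0,\qquad H=m(1). \label{H}
\ee
The right side of the mass equation is bounded and Lipschitz for $m\ge0$, and is nonnegative at $m=0$. So for every $x$ there is a unique solution. It depends smoothly on $x$, and $0\le m(r)\le\|x\|^2$.

As before we let $n$ be the integrating factor with $n(1)=1$, and put $c=nk$. Then
\be
n'=-2nk_z\,\zeta S(v^2),\qquad c'=2nk_z\,\big[\zeta S(u^2)+\zeta'm\big], \label{nc}
\ee
where the terms in $S(v^2)$ cancel in the second equation. Hence $n$ is nondecreasing, and $|c|\le n\le1$. Linearizing (\ref{H}) gives
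\be
n(r)\,\delta m(r)=2\int_0^r\big[n\,S(u\,\delta u)+c\,S(v\,\delta v)\big]\,ds .
\ee
It follows that every $m(r)$ satisfies (\ref{class}), and that
\be
\nabla H=2\Pi Ax,\qquad A={\rm diag}(Sn,Sc). \label{grad}
\ee

We define $\hat H$ and $\hat m(r)$ by (\ref{AW}). By the last section, {\it these operators are positive and essentially self-adjoint}. The evolution $\exp(-it\hat H/l_P^2)$ is therefore unitary for all $t$, and no choice of extension is involved. The question whether the sphere of radius $r\ge2\sigma$ is trapped is represented by the spectral projection of $\hat m(r)$ on $(r/2,\infty)$.

The classical argument for the spherical Penrose inequality \cite{hay} survives the regularization. Since $\zeta\le1/r$, the mass can decrease only where $2m>r$. Thus
\be
H\ge\min\big(m(r),\,r/2\big)\quad\hbox{for all } r. \label{minH}
\ee
Let $r_h(x)$ be the largest radius with $2m(r)\ge r$. Then $H\ge r_h/2$, and so
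\be
\hat H\ge\hat r_h/2 .
\ee

We close this section by estimating the bottom of the spectrum, which determines how fine the graph may be. If $z\ge1/2$ at some $r\ge1/4$, then $m(r)\ge1/16$, and (\ref{minH}) gives $H\ge1/16$. Otherwise $k\ge1/3$ on $[1/4,1]$, and
\be
H\ge\frac13\int_{1/4}^1S(u^2+v^2)\,dr\ge\frac13\int_{1/2}^1(u^2+v^2)\,dr\ge\frac{Y}{16},
\qquad Y\equiv\frac83\int_{1/2}^1\frac{P_\phi^2}{r^2}\,dr .
\ee
In both cases $\min(16H,1)\ge1-e^{-Y}$. Here $Y=\sum B_{ij}p_ip_j$, with $B\ge0$ and $B_{jj}=4/3$.

In any state, the Husimi distribution of the $p_j$ is their ordinary probability distribution convolved with a Gaussian of covariance $\Sigma={\rm diag}(l_P^2\omega_j/2)$. The Gaussian average of $e^{-Y}$ is largest when the Gaussian is centred at zero, so
\be
\langle e^{-Y}\rangle\le\det(1+2\Sigma B)^{-1/2}\le(1+2\,{\rm tr}\,\Sigma B)^{-1/2}=(1+4E_0/3)^{-1/2}.
\ee
Using $H\le\|x\|^2$ for the upper bound, we obtain
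\be
\frac1{16}\Big[1-(1+4E_0/3)^{-1/2}\Big]\le\inf{\rm spec}\,\hat H\le E_0. \label{gap}
\ee
The lower bound was proved for $\langle\min(H,1/16)\rangle$. Consequently, {\it there are states whose ADM mass tends to zero, in expectation or in probability, if and only if $l_P/\epsilon\to0$}. This holds for any choice of $\sigma$.

\section{Quantum evolution}

We now show that the same condition suffices for the dynamics. In this section $C$ denotes constants that depend on the classical solution and on $T$, but not on $l_P$, $\epsilon$, $\sigma$ or the state.

{\it Let $\bar x$ be a regular solution on $[0,T]$, and let $\epsilon\le\sigma\le\min(1/4,1-r_1)$. For any normalized $\Psi_0$, put $\Psi_t=\exp(-it\hat H/l_P^2)\Psi_0$ and
\be
\Delta=\big\langle\|x-\bar x(0)\|^2\big\rangle_{\Psi_0}+\epsilon^2+\sigma^3 .
\ee
Then for $0\le t\le T$ and $0<\eta\le\sigma$, in the state $\Psi_t$,
\bea
\big\langle\min\big(\|x-\bar x(t)\|^2,\ \sigma^2\big)\big\rangle&\le&C\Delta, \label{main1}\\
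{\rm Prob}\Big[\sup_r\Big(\frac{|m-\bar m|}{r}+|n-\bar n|\Big)>\eta\Big]&\le&\frac{C\Delta}{\eta^2}. \label{main2}
\eea
The bound (\ref{main2}) also holds for the probability that a sharp measurement of any one $\hat m(r)$ differs from $\bar m(t,r)$ by more than $\eta r$.}

For example, take the coherent state $\Psi_0=|\Pi\bar x(0)\rangle$ and the smearing length
\be
\sigma=\big(l_P^2/\epsilon^2+\epsilon^2\big)^{1/3}, \label{sigma}
\ee
which does not depend on $\bar x$. Then $\Delta\le C\sigma^3$, by (\ref{tail}) below. With probability at least $1-C\sigma$, the field is within $\sigma$ of the classical one in the energy norm, and $m/r$ and $n$ are within $\sigma$ of the classical ones at all radii. Since $\sigma\to0$ throughout the regime (\ref{regime}), this is the limit claimed in the introduction.

The proof has three steps: (i) an estimate of the geometry at an arbitrary point of $\Gamma$, (ii) a classical stability inequality, and (iii) its transfer to the quantum theory.

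For the first step, fix $t$ and $x\in\Gamma$. Put $y=x-\bar x$, $q=\|y\|^2$, $\rho=r+\sigma$, and
\be
W(r)=\sigma^2+\rho\,S|y|+S(|y|^2),\qquad D=\sqrt q+q/\sigma+\sigma^{3/2}.
\ee
We do not assume that $q$ is small. The properties of $S$ give $\|S|y|\|_2\le\sqrt q$, $\|S(|y|^2)\|_1=q$ and $(S|y|)^2\le S(|y|^2)\le q/\sigma$. Therefore
\be
\|W\|_2+\|W/\rho\|_1+\sup_{r\le\sigma}W\le CD,\qquad \int_0^rW\,ds\le CrD. \label{W}
\ee
The second inequality follows from the first, by using the supremum for $r\le\sigma$, and $\rho\le2r$ otherwise.

By (\ref{reg}) we have $|\bar x|\le Cr$ and $\bar m\le Cr^3$. The reflected extensions of $\bar u^2$ and $\bar v^2$ have bounded second derivatives, so $S$ changes them by at most $C\sigma^2$. Expanding the squares then gives
\be
|S(u^2)-\bar u^2|+|S(v^2)-\bar v^2|\le CW. \label{src}
\ee
Next, $\zeta\le2/\rho$ and $|\zeta'|\le4/\rho^2$. Since $\zeta=1/r$ for $r\ge2\sigma$, we also have
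\be
|\zeta-r^{-1}|\,\bar m\le C\sigma^2,\qquad
|\zeta-r^{-1}|\,|\bar x|^2+|\zeta'+r^{-2}|\,\bar m\le C\sigma^2/\rho. \label{zeta}
\ee
In particular $|z-\bar z|\le2\zeta|m-\bar m|+C\sigma^2$. Subtracting the mass equations (\ref{constr}) and (\ref{H}), and using $\zeta\bar v^2\le C$, we find $|m'-\bar m'|\le CW+C|m-\bar m|$. Gronwall's inequality and (\ref{W}) give
\be
|m-\bar m|\le CrD,\qquad |z-\bar z|\le CD. \label{dm}
\ee

The barred speeds obey (\ref{nc}) with $S$ omitted and $\zeta=1/r$. By (\ref{src})--(\ref{dm}), the factors in the two versions differ by
\be
\Big|\zeta S(u^2)-\frac{\bar u^2}{r}\Big|+\Big|\zeta S(v^2)-\frac{\bar v^2}{r}\Big|\le\frac{CW}{\rho},\qquad
\Big|\zeta'm+\frac{\bar m}{r^2}\Big|\le\frac{CD}{\rho}.
\ee
The barred factors are bounded, and $k_z$ is bounded and Lipschitz. Integrating the equation for $n'/n$ thus gives $|\ln n-\ln\bar n|\le CD$. Since $n,\bar n\le1$, we conclude first for the speeds, and then from (\ref{nc}) for their derivatives, that
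\be
|n-\bar n|+|c-\bar c|\le CD,\qquad
\rho\,\big(|n'-\bar n'|+|c'-\bar c'|\big)\le C(W+D). \label{dn}
\ee

We must also compare $A$ with $\bar A={\rm diag}(\bar n,\bar c)$. With $h=U^2+k(\bar z)V^2$, the mass equation gives
\be
\bar z'=2r\Big[h(r)-\int_0^1s^2h(sr)\,ds\Big].
\ee
Iterating this relation shows that $\bar z\in C^3$. By (\ref{constr}), $\bar n$ and $\bar c$ are then $C^3$, with vanishing first derivative at $r=0$. Their reflections at the centre have bounded third derivatives, so $S\bar A-\bar A$ and its derivative are $O(\sigma^2)$ on $[0,r_1]$. We now apply $S$ to (\ref{dn}), using (\ref{S}) and $\rho\,S|f|\le2S(\rho|f|)$. The result is
\be
\sup_{r\le r_1}|A-\bar A|+\|r(A-\bar A)'\|_{L^2(0,r_1)}\le CD .
\ee
Because $\bar x'$ and $\bar x/r$ are bounded and vanish beyond $r_1$, this implies
\be
\big\|J[(A-\bar A)\bar x]\big\|\le CD. \label{dA}
\ee
Finally, $S(|x|^2)\le C\rho^2+2q/\sigma$ and $m\le C\rho^3+2q$, so (\ref{S}) and (\ref{nc}) give
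\be
{\cal L}\equiv\sup_r\max\big(|(Sn)'|,|(Sc)'|\big)\le C(1+q/\sigma^2). \label{lip}
\ee

For the second step, write $y=\gamma+\beta$, with $\gamma=x-\Pi\bar x$ and $\beta=\Pi\bar x-\bar x$. Both parts lie in ${\cal D}$. So does $J\bar x=(U-V+rU',\,U-V-rV')$, and the discarded modes have $\omega_j\ge\pi/\epsilon$. Hence
\be
\|\beta\|\le\|J\beta\|\le\frac\epsilon\pi\,\|J^2\bar x\|\le C\epsilon. \label{tail}
\ee
Let $Q=\|\gamma\|^2$, so that $q=Q+\|\beta\|^2$. This is a function of the type considered in Section III, with $x_0=\Pi\bar x(t)$. From (\ref{wave}) and (\ref{grad}),
\be
\dot Q\equiv\partial_tQ+\{Q,H\}=-2J\gamma\cdot\big[A\gamma+A\beta+(A-\bar A)\bar x\big]. \label{Qdot}
\ee

We integrate each term by parts. Let $b=(Sn-Sc)(1)$. Since $|c|\le n\le1$, we have $0\le b\le2$. Also $Sn=Sc$ at $r=0$, because $z=0$ on $[0,\sigma]$, and so $|Sn-Sc|\le2{\cal L}r$. With $\gamma=(\gamma_u,\gamma_v)$ and the boundary condition $\gamma_v(1)=-\gamma_u(1)$, the first term is
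\bea
-2J\gamma\cdot A\gamma&=&-b\,\gamma_u(1)^2+\int_0^1\Big[(Sn)'\gamma_u^2-(Sc)'\gamma_v^2+2\,\frac{Sn-Sc}{r}\,\gamma_u\gamma_v\Big]dr\nn\\
&\le&-b\,\gamma_u(1)^2+3{\cal L}Q.
\eea
The sign of $c$ plays no role here, which is why the estimate continues to hold in the trapped region. By (\ref{hardy}), the second term is
\bea
-2J\gamma\cdot A\beta&=&-2b\,\gamma_u(1)\beta_u(1)+2\gamma\cdot J(A\beta)\nn\\
&\le&b\,\gamma_u(1)^2+2\|J\beta\|^2+2\sqrt Q\,\big({\cal L}\|\beta\|+3\|J\beta\|\big).
\eea
The third term has no boundary contribution, and is at most $C\sqrt Q\,D$ by (\ref{dA}). The sum is bounded by $C({\cal L}q+q+D^2+\epsilon^2)$. Using (\ref{lip}), (\ref{tail}) and $\epsilon\le\sigma$, we arrive at
\be
\max(\dot Q,\,D^2)\le C\Big(Q+\frac{Q^2}{\sigma^2}+\kappa\Big),\qquad \kappa=\epsilon^2+\sigma^3, \label{stab}
\ee
at every point of $\Gamma$.

The third step has to deal with the term $Q^2/\sigma^2$. Classically one would follow a trajectory only until $Q$ reaches $\sigma^2$, but a quantum state always has a tail beyond that value. We therefore consider the bounded quantity
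\be
\Phi(t)=\langle\Psi_t|\hat Q\hat G|\Psi_t\rangle=1-\sigma^2\langle\Psi_t|\hat G|\Psi_t\rangle,\qquad
\hat G=(\hat Q+\sigma^2)^{-1}.
\ee
The operator $\partial_t\hat Q$ is at most linear in the fields, so $\hat G$ is norm differentiable, with derivative $-\hat G(\partial_t\hat Q)\hat G$. Suppose that $\Psi_0$ is in the domain of $\hat H$, and let $\chi=\hat G\Psi_t\in{\cal H}_1$. Substituting $\Psi_t=(\hat Q+\sigma^2)\chi$ and using (\ref{comm}), we find
\be
\frac{d}{dt}\langle\Psi_t|\hat G|\Psi_t\rangle
=\frac{i}{l_P^2}\Big(\langle\hat Q\chi|\hat H\chi\rangle-\langle\hat H\chi|\hat Q\chi\rangle\Big)-\langle\partial_tQ\rangle_\chi
=-\langle\dot Q\rangle_\chi .
\ee
This identity is exact, and its right side is an average against a positive measure. We may therefore insert (\ref{stab}), followed by (\ref{Q2}):
\be
\dot\Phi\le C\big\langle(\hat Q+\sigma^2)\chi\big|(\hat Q+\kappa)\chi\big\rangle
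=C\langle\Psi_t|(\hat Q+\kappa)\hat G|\Psi_t\rangle\le C\Big(\Phi+\frac{\kappa}{\sigma^2}\Big).
\ee
Hence $\Phi(t)\le e^{Ct}[\Phi(0)+\kappa/\sigma^2]$. This inequality involves only bounded operators, so it extends to all $\Psi_0$. Since $\sigma^2\Phi(0)\le\langle Q\rangle_{\Psi_0}$, we have
\be
\Phi(t)\le C\Delta/\sigma^2. \label{Phi}
\ee

It remains to translate (\ref{Phi}) into the stated bounds. The Cauchy-Schwarz inequality on $\Gamma$ gives
\be
\langle\Psi_t|\chi\rangle^2\le\big\langle(Q+\sigma^2)^{-1}\big\rangle_{\Psi_t}\,\langle Q+\sigma^2\rangle_\chi ,
\ee
and the last factor equals $\langle\Psi_t|\chi\rangle$. It follows that $\langle Q/(Q+\sigma^2)\rangle_{\Psi_t}\le\Phi$. As $\min(q,\sigma^2)\le2\sigma^2Q/(Q+\sigma^2)+C\epsilon^2$, this proves (\ref{main1}). Next, $\min(D^2,\sigma^2)\le C[\min(q,\sigma^2)+\sigma^3]$, so (\ref{main2}) follows from (\ref{dm}), (\ref{dn}) and Markov's inequality.

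For sharp measurements, split $\Psi_t=\Psi'+\Psi''$ according to whether $\hat Q\le\sigma^2$ or $\hat Q>\sigma^2$. Then $\|\Psi''\|^2\le2\Phi$, and both $\langle Q\rangle_{\Psi'}$ and $\|\hat Q\Psi'\|^2/\sigma^2$ are at most $2\sigma^2\Phi$. By (\ref{schwarz}), (\ref{dm}), (\ref{stab}) and (\ref{Q2}),
\be
\|(\hat m(r)-\bar m)\Psi'\|^2\le Cr^2\langle D^2\rangle_{\Psi'}\le Cr^2\Delta .
\ee
The component of $\Psi_t$ with $|\hat m(r)-\bar m|>\eta r$ therefore has squared norm at most $C\Delta/\eta^2+4\Phi$. This completes the proof.

We end this section by passing to the polymer representation of \cite{HW}, in which field values change in steps of a fixed size $\lambda$. Let $\lambda\le l_P^2$. Choose a smooth function $\tau$ of period $2\pi l_P^2/\lambda$, with $|\tau'|\le1$, and with $\tau(P)=P$ for $|P|\le1$. Let $x^\tau$ be obtained from $x$ by replacing each momentum $P_i$ in (\ref{sites}) with $\tau(P_i)$. We define $H_\lambda(x)=H(x^\tau)$, and similarly $m_\lambda$ and $n_\lambda$. The map $x\to x^\tau$ fixes the origin and does not increase distances. Thus (\ref{class}) still holds, and $\hat H_\lambda$ and $\hat m_\lambda(r)$ are positive and essentially self-adjoint.

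{\it The bounds of this section hold for these operators as well.} We may take $\epsilon$ small, since otherwise they are trivial. Nothing changes at points where all $|P_i|\le1$. At any other point $\|x\|^2\ge1/(2\epsilon)$, and so $Q\ge\|x\|^2/4\ge1/(8\epsilon)$. There
\be
|\dot Q|\le2\|x\|\,\frac\pi\epsilon\sqrt Q+C\sqrt Q\le CQ^2,\qquad \|x^\tau-\bar x\|^2\le Cq .
\ee
Hence (\ref{dm}), the first part of (\ref{dn}), and (\ref{stab}) remain valid, and these are all that the third step uses.

Because their symbols are periodic, $\hat H_\lambda$ and $\hat m_\lambda(r)$ commute with every $\exp(2\pi i\hat\psi_i/\lambda)$. They therefore decompose (\cite{RS}, Section XIII.16) along
\be
L^2(\mathbb{R}^K)=\int^\oplus_{[0,\lambda)^K}\ell^2(\vartheta+\lambda\mathbb{Z}^K)\,d\vartheta .
\ee
Each fibre is a superselection sector of the polymer Hilbert space of the scalar field on the graph. Almost every sector carries a positive self-adjoint Hamiltonian. The bound on measurements of $\hat m_\lambda(r)$ holds on average over the sectors, with the conserved weights given by the initial state.

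\section{Dynamical formation of a horizon}

To apply these results we need a regular solution that starts in a weak field and develops a trapped sphere. That thin ingoing pulses collapse is due to Christodoulou \cite{chr}. We give a direct argument, since we must know that this happens in our slicing before any slice becomes singular.

Fix $0<M<1/6$, as small as desired, and let $T=1/3-M$. As data we take $v=0$ and $u=u_0$, where $u_0$ is smooth, is supported in $(1/3,1/3+d)$, and has $\int u_0^2\,dr=M$. The ADM mass is $M$, and initially $2m/r\le6M$ everywhere. We show that for small $d$ the solution is regular on $[0,T]$, and that
\be
2m/r>5/4\qquad\hbox{at } t=T,\ r=3M/2. \label{trap}
\ee
In this argument we omit bars, and constants depend only on $M$.

Along ingoing and outgoing rays respectively, (\ref{wave}) reads
\be
\frac{du}{dt}=n'u-\frac{cv}{r},\qquad \frac{dv}{dt}=-c'v+\frac{nu}{r}. \label{rays}
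\ee
The speeds are at most one. So for $t\le T$ and $d<1/12$, the field is supported in $M\le r\le3/4$. There the speeds have one more radial derivative than $u$ and $v$, by the unregulated form of (\ref{nc}). The usual iteration along characteristics therefore gives a smooth local solution. The equations for the derivatives of each order are linear in those derivatives, so the solution persists as long as $u$ and $v$ stay bounded.

Let $w(t)=\sup_r|v|$, and consider an initial time interval on which $w\le1$. By (\ref{constr}), $0\le n'\le4w^2/M$, and so $n\ge1/C$. Label the ingoing rays by their initial radius $s$. Then $1/C\le\partial r/\partial s\le1$, and the first of (\ref{rays}) gives
\be
|u|\le C\Big(|u_0(s)|+\int_0^tw\,dt'\Big). \label{ubound}
\ee
It follows that $m\le\|x\|^2\le C$. Hence $n+c=2n/(1+z)\ge1/C$ and $|c'|\le C(1+u^2)$.

On an outgoing ray, $ds/dt=(n+c)\,\partial s/\partial r\ge1/C$. Since $\int|u_0|\,ds\le\sqrt{Md}$, integrating (\ref{ubound}) along such a ray gives
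\be
\int u^2\,dt\le C,\qquad \int|u|\,dt\le C\Big(\sqrt d+\int_0^tw\,dt'\Big).
\ee
The second of (\ref{rays}) then yields $w(t)\le C(\sqrt d+\int_0^tw\,dt')$, and so $w\le C\sqrt d$. For small $d$ the value $w=1$ is never reached, and $u$ is bounded by (\ref{ubound}). The solution is therefore regular up to time $T$.

We now have $n=1-O(d)$, so at time $T$ the rays with $s\le1/3+d$ lie in $r\le M+Cd$. Outside this radius $u^2+v^2\le Cd$. The ADM mass is conserved by (\ref{flux}), so $m(T,3M/2)\ge M-Cd$. This proves (\ref{trap}).

Fix such a solution, take $\Psi_0=|\Pi\bar x(0)\rangle$, and choose $\sigma$ as in (\ref{sigma}). Section V with $\eta=\sigma$ gives the following, where $C$ again depends on the solution. {\it With probability at least $1-C\sigma$, the initial geometry has $2m/r\le6M+2\sigma$ at every radius. After unitary evolution for time $T$, a measurement of $\hat m(3M/2)$ finds the sphere trapped with probability at least $1-C\sigma$.} Both probabilities tend to one in the regime (\ref{regime}).

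Flat space is also a regular solution, and for the initial state $|0\rangle$ the probability of the same outcome tends to zero. By linearity, the superposition $a_1\Psi_0+a_2|0\rangle$ with $|a_1|^2+|a_2|^2=1$ forms a black hole with limiting probability $|a_1|^2$. A theory with a single metric sourced by an expectation value cannot describe this.

\section{Discussion}

We have given a positive self-adjoint Hamiltonian for the spherically symmetric gravity-scalar field system, and shown that its dynamics contains classical collapse through the formation of trapped surfaces. Equations (\ref{gap}) and (\ref{main2}) identify when this is so: as $\epsilon\to0$, the classical limit can be attained if and only if $l_P/\epsilon\to0$. This realizes the part of the program of \cite{HW} that leads from a regular initial state to a black hole. It does so in a different slicing, and with the radial gauge fixed, so that the geometry is an operator on the Hilbert space of the scalar field.

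The scope of the result is limited in several ways. The threshold refers to a Hamiltonian in which zero point energy gravitates. Subtracting this energy might allow a finer graph, but our proofs of positivity and stability would no longer apply, and we have not constructed a continuum theory at fixed $l_P$. The energy in Hawking radiation over the times considered is expected to be of order $l_P^2$, which is below our error bound. We have also not compared different gauges at the quantum level.

The main open question concerns the singularity. The state $\Psi_t$ exists for all times, its mass distribution is conserved, and the Penrose inequality always holds. But the constants in (\ref{main1}) depend on derivatives of the classical solution, and we have no control of them as the singular slice is approached. Whether the later evolution has features independent of $\epsilon$ and $\sigma$ is not decided here. It can now be studied with an operator that is known to describe the collapse correctly up to that point.

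\end{document}
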